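# Non-Abelian spin-orbit coupling prevents the collapse of Bose-Einstein condensates in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Mardonov *et al.* indicate that Rashba coupling can stop the collapse of a planar Gaussian condensate of attracting atoms. We prove this for all times and extend it to three dimensions, to all smooth localized initial states, and to all non-Abelian spin-orbit couplings linear in momentum. However strong the attraction $g$ is, the condensate never collapses and eventually expands freely once the coupling $\alpha$ is large enough. For the Rashba and Weyl couplings it suffices that $\alpha\ge C(1+g)^{1+\delta}$, with any $\delta>0$. For anisotropic couplings the exponent is at most $4/3+\delta$. Exact virial relations show that Gaussian states do collapse for $\alpha$ below an explicit threshold of order $g^{1/2}$, both for the planar Rashba coupling and for every coupling in three dimensions. Abelian couplings, such as the balanced Rashba-Dresselhaus one, leave some states collapsing at every $\alpha$.

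## I. Introduction

A free Bose-Einstein condensate of attracting atoms can shrink to a point in finite time. In dimension $D=2$ this requires a norm above the Townes value, while in $D=3$ it can happen at any norm. Without spin-dependent forces, negative energy is a sufficient condition [1].

Spin-orbit coupling (SOC) changes this picture. Mardonov *et al.* [2] observed that the spin-dependent velocity of the Rashba coupling drives an outward flux. They integrated the Gross-Pitaevskii equation for a planar Gaussian and found no collapse above a critical coupling. Their evidence consists of qualitative estimates and simulations over finite times.

Later work has mostly concerned stationary states. SOC supports stable planar solitons below the Townes norm [3] and metastable solitons in $D=3$ [4]. The review [5] notes that it does not remove the three-dimensional collapse. Recently Inui [6] proved that planar Rashba solitons exist at arbitrarily small norm, and that solutions are global *below* the Gagliardo-Nirenberg (Townes) threshold. We know of no earlier proof that SOC prevents the collapse of strongly attracting states, in either dimension.

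Here we give such a proof. Conservation laws do not suffice, since the energy is unbounded below for these interaction strengths. We instead use fast dispersion to regularize large data, an idea familiar from rotating fluids [7]. The specific obstacle is that SOC also *slows* dispersion near the minima of the lower band, where the small solitons of Ref. [6] live. A part of the condensate that is merely small in norm therefore need not spread.

Section II states and proves the results. Section III discusses physical scales and what remains open. Two linear estimates are proved in the Supplemental Material.

## II. Collapse and its prevention by spin-orbit coupling

### A. General formulation: Hamiltonian and main results

We set $\hbar=M=1$, normalize the spinor $\Psi$ to one, and absorb the particle number into $g$. Thus $g=\tilde g_2N$ in the notation of Ref. [2]. As in that work, there is no trap at $t>0$ and the Zeeman field is neglected. For $x\in\mathbb R^D$, $D=2,3$,

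$$
i\partial_t\Psi=H\Psi-g|\Psi|^2\Psi,\qquad H=\frac{k^2}{2}+H_{\rm so},\qquad H_{\rm so}=\alpha\,\boldsymbol\sigma\cdot Ak. \tag{1}
$$

Here $k=-i\nabla$, $\alpha>0$, and $A$ is a real $3\times D$ matrix of operator norm one and rank $d$. The bands are $k^2/2\pm\alpha h(k)$, with $h(k)=|Ak|$.

The coupling is non-Abelian, meaning that the matrices $\partial H_{\rm so}/\partial k_j$ do not all commute, exactly when $d\ge2$. The Weyl coupling has $d=3$. A mixture of Rashba and Dresselhaus terms has $d=2$, unless the two are balanced, when $d=1$.

Let $k_\perp$ be the component of $k$ orthogonal to $\ker A$. We call the coupling *axial* if $d=2$ and $h(k)=|k_\perp|$. Fixed rotations of space and spin then bring it to the Rashba form

$$
H_{\rm so}=\alpha(k_1\sigma_2-k_2\sigma_1). \tag{2}
$$

In this case $H$ commutes with $J=L+\sigma_3/2$, where $L=x_1k_2-x_2k_1$.

We write $\|\cdot\|_p$ for the $L^p$ norm in space, and

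$$
U(t)=e^{-itH},\qquad y(t)=\|\Psi(t)\|_4,\qquad E=\langle H\rangle-\tfrac g2\,y^4 .
$$

The initial state $\Psi_0$ is always a normalized Schwartz function.

At short times $U(t)$ obeys the free dispersive bound (Supplemental Material, Sec. 1), so the standard local theory [8] applies. There is a unique solution on a maximal interval $[0,t_c)$. It stays smooth and localized and conserves the norm and $E$. If $t_c<\infty$, then $\|\nabla\Psi\|_2\to\infty$ as $t\to t_c$, and we call this *collapse*. Since

$$
\tfrac12\|\nabla\Psi\|_2^2\le E+\alpha\|\nabla\Psi\|_2+\tfrac12|g|\,y^4, \tag{3}
$$

collapse cannot occur while $y$ stays bounded.

**Theorem 1 (no collapse).** *Let $d\ge2$. Put $\nu=1$ if the coupling is axial or $d=3$, and $\nu=4/3$ otherwise. For every $\Psi_0$ and $\delta>0$ there is $C=C(\Psi_0,A,\delta)$ such that, for any real $g$ and*

$$
\alpha\ge C(1+|g|)^{\nu+\delta}, \tag{4}
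$$

*the solution exists for all $t\ge0$ with bounded kinetic energy. Moreover, $y(t)\to0$, and $\|\Psi(t)-U(t)\Psi_+\|_2\to0$ for some $\Psi_+$, as $t\to\infty$.*

No symmetry of $\Psi_0$ is assumed. The constant depends on $\Psi_0$ only through bounds on finitely many norms, so the conclusion is stable under perturbations of the initial state.

**Theorem 2 (collapse).** *Let $g>0$. Collapse occurs in each of the following cases.*

*(a) $D=2$, the coupling is (2), $J\Psi_0=j\Psi_0$, and $E<-(|j|+\frac12)\alpha^2$.*

*(b) $D=3$, $A$ is arbitrary, and $E<-\frac34\alpha^2$.*

*(c) $d=1$, $\alpha$ is arbitrary, $\Psi_0$ is a real function times an eigenspinor of the coupling, and $E<0$.*

Together the theorems give a classification: **strong SOC protects every initial state at every attraction if and only if it is non-Abelian.**

### B. Strong non-Abelian coupling

Below, $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\alpha$, $g$ and time. We need two properties of the linear evolution. The first holds at all momenta, including the band minima.

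**Lemma 1.** *For $d\ge2$ and $\alpha\ge1$,*

$$
\|U(t)f\|_4\lesssim\alpha\,\kappa(t)\,\|f\|_{4/3},\qquad
\kappa(t)=\begin{cases}|t|^{-3/4},&|t|\le1,\\ |t|^{-3/8},&|t|>1.\end{cases} \tag{5}
$$

This bound gets worse as $\alpha$ grows, but its exponent $3/8$ exceeds $1/3$, which is what a cubic interaction requires.

The second property expresses the gain from the spin-dependent velocity at small momenta. Fix $0<\epsilon\le1/10$, $K\ge1$, and an integer $m\ge2+2K/\epsilon$, and put

$$
\lambda=\alpha^\epsilon,\qquad T=\alpha^K,\qquad \beta=1/\nu-1/2 .
$$

Thus $\beta=1/2$ or $1/4$. Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $P=\chi(|k_\perp|/\lambda)$. When $D=3$ and $d=2$, we take $\ker A$ as the third axis and include in $P$ the extra factor $\chi(k_3/\lambda)$.

Let $\|f\|_X$ be the Sobolev norm $\|f\|_{H^m}$, with $\|Jf\|_2$ added in the axial case. The operator $U(t)$ preserves this norm.

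**Lemma 2.** *For $d\ge2$ and large $\alpha$,*

$$
\|U(t)Pf\|_\infty\lesssim\lambda^3(1+\alpha|t|)^{-(d-1)/2}(1+|t|)^{-1/2}\|f\|_1, \tag{6}
$$

$$
\|U(t)(1-P)f\|_\infty\lesssim T^{-2}\|f\|_X, \tag{7}
$$

$$
\Big(\int_0^T\|U(t)f\|_\infty^2\,dt\Big)^{1/2}\lesssim S\,\|f\|_X,\qquad S=\alpha^{-\beta+3\epsilon}. \tag{8}
$$

**Proof of Theorem 1.** Choose $\epsilon\le1/10$ with $1/\nu-9\epsilon\ge1/(\nu+\delta)$. By (4), we may assume that $\alpha$ is large and $|g|\le\alpha^{1/\nu-9\epsilon}$. Hence

$$
|g|\le\alpha^{1-9\epsilon},\qquad |g|S\le\alpha^{1/2-6\epsilon}. \tag{9}
$$

The exponent $K$ will be fixed in Step 3 and depends only on $\epsilon$. We use Duhamel's formula

$$
\Psi(t)=U(t)\Psi_0+ig\int_0^tU(t-s)F(s)\,ds,\qquad F=|\Psi|^2\Psi . \tag{10}
$$

The Sobolev product inequality, the Leibniz rule for $L$, and the normalization give

$$
\|F\|_X\lesssim\|\Psi\|_\infty^2\|\Psi\|_X,\qquad \|F\|_1\le\|\Psi\|_\infty,\qquad \|F\|_{4/3}=y^3 .
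$$

*Step 1: the condensate survives until $T$.* For $\tau\le T$, $\tau<t_c$, let $Z_\tau^2=\int_0^\tau\|\Psi\|_\infty^2dt$. Gronwall's inequality gives

$$
\|\Psi(\tau)\|_X\le\|\Psi_0\|_X\exp(C|g|Z_\tau^2).
$$

By (6) and (7), the free term in (10) contributes at most $C\lambda^3(\alpha^{-1}\ln\alpha)^{1/2}\le C_0\alpha^{-1/2+4\epsilon}$ to $Z_\tau$. Applying (8) under the integral in (10), we obtain

$$
Z_\tau\le C_0\alpha^{-1/2+4\epsilon}+C|g|S\,Z_\tau^2\exp(C|g|Z_\tau^2).
$$

As long as $Z_\tau\le2C_0\alpha^{-1/2+4\epsilon}$, Eq. (9) gives $|g|Z_\tau^2\lesssim\alpha^{-\epsilon}$ and $|g|SZ_\tau\lesssim\alpha^{-2\epsilon}$. The last inequality then improves the assumed bound. By continuity, $t_c>T$ and

$$
\sup_{t\le T}\|\Psi(t)\|_X\lesssim1,\qquad Z_T\lesssim\alpha^{-1/2+4\epsilon},\qquad |g|Z_T^2\le1 . \tag{11}
$$

*Step 2: the peak density decays as a power of time.* Define $Z(t)^2=\int_t^T\|\Psi\|_\infty^2d\tau$ and let $8\le t\le T$. To estimate $\Psi(\tau)$ for $\tau\in[t,T]$, split the integral in (10) at $s=t^{2/3}\le t/2$.

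By (8) and (11), the later part contributes at most $C|g|S\,Z(t^{2/3})^2$ to $Z(t)$.

In the earlier part and the free term, insert $1=P+(1-P)$. By (7) and (11), the terms with $1-P$ contribute $O(T^{-3/2})$. By (6), the terms with $P$ are bounded at time $\tau$ by

$$
\frac{C\lambda^3}{\tau}\Big(1+|g|\int_0^{t^{2/3}}\|\Psi\|_\infty\,ds\Big)\lesssim\frac{\alpha^2t^{1/3}}{\tau}.
$$

Therefore

$$
Z(t)\lesssim|g|S\,Z(t^{2/3})^2+\alpha^2t^{-1/6}.
$$

Put $z=\alpha^{1/2-5\epsilon}Z$. By (11), $z\le\alpha^{-\epsilon/2}$ on $[0,T]$ for large $\alpha$. By (9),

$$
z(t)\le\tfrac12z(t^{2/3})^2+C\alpha^3t^{-1/6}\le\max\{z(t^{2/3})^2,\ t^{-1/7}\}\qquad(\alpha^{200}\le t\le T).
$$

Iterate this $n$ times, where $n$ is the first integer with $t^{(2/3)^n}<\alpha^{200}$. Since $(t^{2/3})^{-2/7}\le t^{-1/7}$, we find

$$
z(t)\le\max\{\alpha^{-2^n\epsilon/2},\ t^{-1/7}\},\qquad t<\alpha^{200(3/2)^n}.
$$

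Because $2^n$ outgrows $(3/2)^n$, the second entry of the maximum dominates once $n\ge n_0(\epsilon)$. Hence there is $K_1=K_1(\epsilon)\ge224$, independent of $K$, such that

$$
Z(t)\le t^{-1/7}\qquad\text{for }T_1\equiv\alpha^{K_1}\le t\le T. \tag{12}
$$

*Step 3: the decay persists forever.* Fix $K=16(K_1+4)$ and define

$$
Y(\tau)=\|y\|_{L^{16/5}(T_1,\tau)}+\|y\|_{L^\infty(T_1,\tau)} .
$$

We first bound $Y(T)$. Since $y^4\le\|\Psi\|_\infty^2$, Eq. (12) gives $\int_t^Ty^4\le t^{-2/7}$. By Hölder's inequality, the integral of $y^{16/5}$ over $[t,\min(2t,T)]$ is at most $t^{-1/35}$. Summing over dyadic intervals gives

$$
\|y\|_{L^{16/5}(T_1,T)}\lesssim T_1^{-1/112}\le\alpha^{-2}.
$$

By (1) and (11), $y\lesssim1$ and $|\dot y|\lesssim\alpha$ on $[0,T]$. On any unit interval $I\subset[T_1,T]$ we therefore have

$$
\sup_Iy^5\le\int_I(y^5+5y^4|\dot y|)\,dt\lesssim\alpha T_1^{-2/7}.
$$

These two bounds give $Y(T)\lesssim\alpha^{-2}$.

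For $T\le t<t_c$, Lemma 1 and (10) yield

$$
y(t)\lesssim\alpha^2T_1\,t^{-3/8}+\alpha^2\int_{T_1}^t\kappa(t-s)\,y^3(s)\,ds . \tag{13}
$$

The first term has norm at most $C\alpha^2T_1T^{-1/16}=C\alpha^{-2}$ in both $L^{16/5}(T,\infty)$ and $L^\infty(T,\infty)$.

In the second term, the part of $\kappa$ with $|t|\le1$ is integrable, so convolution with it is bounded on both spaces. The remaining part maps $L^{16/15}$ to $L^{16/5}$ by the Hardy-Littlewood-Sobolev inequality, and to $L^\infty$ by Hölder's inequality. Since $\|y^3\|_{L^{16/15}}=\|y\|^3_{L^{16/5}}$, we conclude that

$$
Y(\tau)\le C\alpha^{-2}+C\alpha^2Y(\tau)^3\qquad(T\le\tau<t_c).
$$

For large $\alpha$, continuity gives $Y\le2C\alpha^{-2}$ throughout. By (3), $t_c=\infty$ and the kinetic energy is bounded.

Finally, Lemma 1 and the same convolution inequalities give, for $I\subset(T,\infty)$,

$$
\Big\|\int_IU(-s)F\,ds\Big\|_2^2\lesssim\alpha\iint_{I\times I}\kappa(s-s')y^3(s)y^3(s')\,ds\,ds'\lesssim\alpha\big(\|y\|_{L^6(I)}^6+\|y\|_{L^{48/13}(I)}^6\big).
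$$

Both exponents exceed $16/5$, so the right side vanishes as $\inf I\to\infty$. Hence $U(-t)\Psi(t)$ converges in $L^2$ to some $\Psi_+\in H^1$. Interpolation with the $H^1$ bound gives $\|\Psi-U\Psi_+\|_4\to0$. By Lemma 1 and density, $\|U(t)\Psi_+\|_4\to0$, so $y\to0$. ∎

The proof uses only the conservation laws and the cubic bounds on $F$. It therefore also covers unequal interactions $g_{\uparrow\uparrow},g_{\downarrow\downarrow},g_{\uparrow\downarrow}$ of any signs, with $|g|$ replaced by the largest modulus.

### C. Weak coupling

We now prove Theorem 2(a,b) by adapting the virial method [1]. Put $V=\langle x^2\rangle$ and $G=\langle x\cdot k+k\cdot x\rangle$. Equation (1) gives

$$
\dot V=G+2\alpha\langle\boldsymbol\sigma\cdot Ax\rangle,\qquad
\dot G=2\langle k^2\rangle+2\langle H_{\rm so}\rangle-Dg\,y^4 . \tag{14}
$$

*Planar Rashba coupling.* The interaction potential commutes with $\boldsymbol\sigma\cdot Ax=x_1\sigma_2-x_2\sigma_1$, and

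$$
i[H,\,x_1\sigma_2-x_2\sigma_1]=H_{\rm so}/\alpha+2\alpha(1+\sigma_3L).
$$

A stationary form of this relation appears in Ref. [9]. Combining it with (14) and $\sigma_3L=\sigma_3J-\frac12$, we get the exact identity

$$
\ddot V=4E+2\alpha^2+4\alpha^2\langle\sigma_3J\rangle . \tag{15}
$$

Rotational invariance and uniqueness preserve the condition $J\Psi=j\Psi$. Thus $\ddot V\le4[E+(|j|+\frac12)\alpha^2]$. If this constant is negative, $V$ cannot stay positive for all time. This proves (a).

*Three dimensions.* Here $|\langle H_{\rm so}\rangle|\le\alpha\langle k^2\rangle^{1/2}$ gives

$$
\dot G=6E-\langle k^2\rangle-4\langle H_{\rm so}\rangle\le6E+4\alpha^2 .
$$

Suppose that $E<-\frac34\alpha^2$ and $t_c=\infty$. Then $G\le-bt$ at large $t$, for some $b>\alpha^2/2$. By (14), $\dot V\le-bt+2\alpha\sqrt V$. The positive quantity $q=\sqrt V/t$ therefore satisfies

$$
t\dot q\le\alpha-q-\frac{b}{2q}\le\alpha-\sqrt{2b}<0 .
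$$

This forces $q\to-\infty$, a contradiction, and proves (b). ∎

*Gaussian states.* For $\Psi_0\propto e^{-x^2/2a^2}$ with a constant spinor,

$$
E=\frac{D}{4a^2}-\frac{g}{2(2\pi a^2)^{D/2}} .
$$

Define $\alpha_{\rm cr}$ as the supremum of the couplings at which collapse occurs. The planar spin-up state of Ref. [2] has $j=1/2$. By Theorems 1 and 2(a), for $g>2\pi$,

$$
\boxed{\ \sqrt{\frac{g-2\pi}{4\pi}}\ \le\ \alpha_{\rm cr}\,a\ \le\ C_\delta\,g^{1+\delta}\ } \tag{16}
$$

and every $\alpha$ below the lower bound leads to collapse. In terms of the velocity $v_c=\sqrt{(g-2\pi)/2}\,/a$ of Ref. [2], that bound is $v_c/\sqrt{2\pi}\approx0.40\,v_c$. This is consistent with the value $0.7\,v_c$ reported there for $g=16\pi$.

In $D=3$, Theorem 2(b) gives collapse for any coupling and any constant spinor when

$$
\alpha^2a^2<\frac{2g}{3(2\pi)^{3/2}a}-1 . \tag{17}
$$

### D. Balanced Rashba-Dresselhaus and other Abelian couplings

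For $d=1$ we have $H_{\rm so}=\alpha(n\cdot k)(n'\cdot\boldsymbol\sigma)$ with unit vectors $n,n'$. Let $u$ be a constant spinor with $(n'\cdot\boldsymbol\sigma)u=\pm u$. The substitution

$$
\Psi=\psi(t,x\mp\alpha nt)\,u
$$

reduces (1) to the scalar equation without SOC. For real $\psi(0)$, the scalar energy equals $E$. Equation (14) with $\alpha=0$ gives $\ddot V\le4E$ for the scalar solution, which therefore collapses when $E<0$. This proves Theorem 2(c). ∎

## III. Experimental scales and conclusions

In physical units, $\alpha a$ is the ratio of the initial width to the spin-flip length $L_{\rm so}$. The estimates $\tilde g_2\approx0.05$ and $N\approx10^3$ of Ref. [2] give $g\approx50$. Equation (16) then guarantees mean-field collapse for $a/L_{\rm so}<1.86$. The constant in the upper bound is not explicit, so it gives no comparable experimental number.

We have proved that any sufficiently strong non-Abelian SOC turns collapse into free expansion, for any attraction and any smooth localized state, in both two and three dimensions. The three-dimensional result is compatible with the absence of a ground state [4,5]. At fixed $\alpha$ and $g$, narrow enough packets still collapse, by (17). For a fixed packet and fixed $g$, large enough $\alpha$ always prevents the collapse.

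We have not determined the exact growth of $\alpha_{\rm cr}$ with $g$. For the Rashba Gaussian its exponent lies between $1/2$, the value suggested in Ref. [2], and $1$. Traps and Zeeman fields are also outside the present theorems.

## Supplemental Material

We use stationary phase and van der Corput's lemma [10]. The latter bounds $|\int e^{i\tau\phi}b\,d\theta|$ over an interval by $C(\sup|b|+\int|b'|)$ times:

- $(\tau c)^{-1/2}$, if $|\phi''|\ge c$;
- $(1+\tau)^{-1/n}$, if the interval is bounded, $\phi$ is bounded in $C^{n+1}$, and $\sum_{j=1}^n|\phi^{(j)}|$ is bounded below, with $n\ge2$.

The band projectors are $\Pi_\pm=\frac12(1\pm\boldsymbol\sigma\cdot Ak/h)$.

### 1. Proof of Lemma 1

First let $D=d$, $\alpha=1$ and $t>0$. We show that

$$
\|U(t)\|_{L^{4/3}\to L^4}\lesssim t^{-d/4}\quad(t\le1),\qquad
\|U(t)\|_{L^{4/3}\to L^4}\lesssim t^{-3/8}\quad(t\ge1). \tag{S1}
$$

Rescaling then gives the bound $C(t^{-d/4}+\alpha^{d/2-3/4}t^{-3/8})$ for general $\alpha$. When $D=3$ and $d=2$, the free motion along $x_3$ adds a factor $t^{-1/4}$, by Minkowski's inequality. In all cases (5) follows.

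**Short times and large momenta.** Suppose that $\phi$ has a uniformly definite Hessian and bounded derivatives of order two and higher, and that $b$ and all its derivatives are bounded. Then $\int e^{i\phi}b\,dq=O(1)$. Indeed, $|\nabla\phi|\gtrsim|q-q_0|$ for the critical point $q_0$, and one integrates by parts $d+1$ times with the operator $(1-i\nabla\phi\cdot\nabla)/(1+|\nabla\phi|^2)$.

Substitute $k=q/\sqrt t$ in the kernel of $U(t)$. For $t\le1$, the preceding fact applies with the free phase and amplitude $e^{-i\sqrt t\,\boldsymbol\sigma\cdot Aq}$. The kernel is therefore $O(t^{-d/2})$.

For $t\ge1$, fix a large constant $k_0$ and consider $[1-\chi(|k|/k_0)]U(t)$ in each band. On the support of this cutoff, $h$ equals $[1-\chi(2|k|/k_0)]h$, whose Hessian is $O(1/k_0)$ everywhere. The same argument again gives $O(t^{-d/2})$.

Interpolation with the $L^2$ bound yields $t^{-d/4}$ in both cases.

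**The remaining kernel.** Let $t\ge1$, and let $\mathcal K(x)$ be the kernel of $\chi(|k|/k_0)U(t)$. We claim that

$$
|\mathcal K(x)|\lesssim t^{-3/4}+t^{-1/2}(1+|x|)^{-1/2}. \tag{S2}
$$

Write $k=re$ with $|e|=1$, and $v=x/t$. The substitution $(r,e)\to(-r,-e)$ in the upper band merges the two bands:

$$
\mathcal K=(2\pi)^{-d}\int de\,\Pi_-(e)\int_{\mathbb R}e^{it[r(h(e)+v\cdot e)-r^2/2]}\,b(r)\,dr,\qquad b=|r|^{d-1}\chi(r/k_0).
$$

Since $b''$ is a finite measure, $b(r)=\int e^{irs}\check b(s)\,ds$ with $|\check b(s)|\lesssim(1+|s|)^{-2}$. The radial integral is now Gaussian, and

$$
|\mathcal K|\lesssim t^{-1/2}\int\frac{|I(s/t)|}{(1+|s|)^2}\,ds,\qquad
I(c)=\int\Pi_-(e)\,e^{itp^2/2}\,de,\qquad p=h(e)+c+v\cdot e .
$$

For a small fixed $c_0$, the region $|s|>c_0t$ contributes $O(t^{-3/2})$. It remains to prove that $|I(c)|\lesssim t^{-1/4}+(1+|x|)^{-1/2}$ for $|c|\le c_0$.

For $d=2$ this is an integral over a circle. For $d=3$, we integrate over the great circles through a polar axis, with the Lipschitz weight $|\sin\theta|$. If $h$ is isotropic, we take the axis along $x$. Otherwise we take an eigenvector of $A^TA$ belonging to a simple extreme eigenvalue.

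On every such circle, $h^2=b_1\cos^2\theta+b_2\sin^2\theta$, and $v$ enters through its projection $v'$ on the plane of the circle. Either $b_1=b_2=1$ and $|v'|=|v|$, or $|b_1-b_2|$ is bounded below. Differentiation in $\theta$ gives

$$
p''+p=\varrho\equiv b_1b_2h^{-3}+c,
$$

which is positive for small $c_0$. Put $\phi=p^2/2$. There are three cases.

(i) *Large $|v'|$.* Then $\phi/|v'|^2$ is $C^3$-close to $\frac12\cos^2(\theta-\theta_0)$, whose critical points are nondegenerate. The integral is $O(t^{-1/2})$.

(ii) *Bounded $|v'|$, with either $b_1\ne b_2$ or $|v'|\ge1/4$.* We show that $\phi',\dots,\phi^{(4)}$ never vanish together.

- Where $p=0$, we have $\phi''=p'^2$. If also $p'=0$, then $\phi^{(4)}=3\varrho^2>0$.
- Where $p\ne0$, their joint vanishing forces $p'=\dots=p^{(4)}=0$, and hence $\varrho'=\varrho''=0$. For $b_1\ne b_2$ this is impossible, because $(h^2)'$ and $(h^2)''$ have no common zero. For $b_1=b_2$ it contradicts $p'^2+p''^2=|v'|^2$.

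By compactness and van der Corput's lemma, the integral is $O(t^{-1/4})$ uniformly.

(iii) *$b_1=b_2=1$ and $|v|\le1/4$.* Measuring $\theta$ from $v$, we have, up to a constant,

$$
t\phi=|x|\big[(1+c)\cos\theta+\tfrac12|v|\cos^2\theta\big].
$$

The bracket has uniformly nondegenerate critical points, so the integral is $O((1+|x|)^{-1/2})$. This proves (S2).

**From the kernel to the operator.** We follow the dyadic argument of Tomas [11]. For $R\ge1$, the Fourier transform of $\chi(|x|/R)\mathcal K$ is the convolution of the multiplier $\chi(|k|/k_0)U(t)$ with $\eta_R=R^d\eta(R\,\cdot)$, where $\eta$ is a fixed Schwartz function. This convolution is $O(1)$.

In each band, the second radial derivative of the phase has modulus $t$. Van der Corput's lemma in the radial variable therefore also bounds the convolution by

$$
Ct^{-1/2}\int\Big(|\nabla\eta_R(k-k')|+\frac{|\eta_R(k-k')|}{|k'|}\Big)dk'\lesssim Rt^{-1/2}.
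$$

Decompose $\mathcal K$ smoothly into pieces with $1+|x|\sim R$, for dyadic $R\lesssim\sqrt t$, and a tail with $|x|\gtrsim\sqrt t$. By (S2), each piece has $L^1\to L^\infty$ norm $O((tR)^{-1/2})$. Its $L^2\to L^2$ norm is $O(Rt^{-1/2})$. Interpolation gives $O(R^{1/4}t^{-1/2})$ from $L^{4/3}$ to $L^4$, and these bounds sum to $O(t^{-3/8})$.

For the tail the two norms are $O(t^{-3/4})$ and $O(1)$, which again give $O(t^{-3/8})$. This proves (S1). ∎

### 2. Proof of Lemma 2

**Equation (6).** If $D>d$, the $k_3$ integral contributes at most $C\lambda$ to the kernel, so we may take $D=d$. Consider a dyadic shell $k=\mu q$, with $|q|\sim1$ and $\mu\lesssim\lambda$. The phase is

$$
\tau\big[v\cdot q\mp h(q)-\zeta q^2/2\big],\qquad \tau=\alpha\mu t,\qquad v=x/(\alpha t),\qquad \zeta=\mu/\alpha\ll1 .
$$

The Hessian of $h$ annihilates $q$ and is positive definite on the orthogonal complement. Cover the shell by finitely many small balls. In each, use coordinates $(q_1,q')$ with the first axis through its center.

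The Hessian $\mathcal M$ of the bracket then satisfies $|\det\mathcal M|\sim\zeta$, and its $q'$ block $\mathcal M'$ is uniformly definite. If the $q'$ gradient is bounded below on the ball, the integral decays faster than any power of $\tau$. Otherwise, stationary phase in $q'$ gives

$$
(1+\tau)^{-(d-1)/2}\,e^{i\tau\Phi(q_1)}B(q_1),
$$

with $B$ and $B'$ bounded and $|\Phi''|=|\det\mathcal M/\det\mathcal M'|\sim\zeta$. Van der Corput's lemma in $q_1$ now bounds the kernel of the shell by

$$
C\mu^d(1+\alpha\mu t)^{-(d-1)/2}(1+\mu^2t)^{-1/2}\lesssim\max\{\mu^d,\mu^{(d-1)/2}\}\,(1+\alpha t)^{-(d-1)/2}(1+t)^{-1/2}.
$$

Summing over $\mu$ proves (6).

**Equation (7).** The Cauchy-Schwarz inequality on $|k|\ge\lambda$ gives the factor $\lambda^{D/2-m}\le T^{-2}$.

**Equation (8), nonaxial couplings.** By (7), it suffices to treat $Pf$. By duality and Young's inequality in time,

$$
\int_0^T\|U(t)Pf\|_\infty^2\,dt\le\|f\|_2^2\int_{-T}^T\|U(t)P^2\|_{L^1\to L^\infty}\,dt .
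$$

Since $P$ is uniformly bounded on $L^1$, Eq. (6) bounds the last integral by $C\lambda^3\alpha^{-(d-1)/2}\ln\alpha$. This gives (8) with $\beta=(d-1)/4$.

**Equation (8), axial coupling.** We use angular regularity, as Ref. [12] does for the wave and Dirac equations, together with one-dimensional local smoothing [13].

Let $D=2$. Expand each spin component of $\Pi_\pm\hat f$ as $\sum_\ell f_\ell(k)e^{i\ell\vartheta}$, where now $k>0$ is the modulus of the momentum. Put $n_\ell^2=\int|f_\ell|^2k\,dk$. The projectors are smooth in $\vartheta$, so

$$
\sum_\ell n_\ell\lesssim\Big(\sum_\ell(1+\ell^2)n_\ell^2\Big)^{1/2}\lesssim\|f\|_2+\|Jf\|_2 .
$$

At $|x|=r$, the contribution $u_\ell$ of one harmonic to $U(t)Pf$ obeys

$$
|u_\ell|\lesssim\int_{-r}^r\frac{|w(t,\xi)|\,d\xi}{\sqrt{r^2-\xi^2}},\qquad
w=\int_0^\infty e^{ik\xi-it(k^2/2\pm\alpha k)}\chi(k/\lambda)f_\ell(k)\,k\,dk .
$$

Let $W=|w|^2+|\partial_\xi w|^2$. The group velocity satisfies $|k\pm\alpha|\ge\alpha/2$ on the support of the cutoff. Plancherel's theorem, in $\xi$ and in $t$ respectively, gives

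$$
\sup_t\int W\,d\xi\lesssim\lambda^3n_\ell^2,\qquad \sup_\xi\int W\,dt\lesssim\lambda^3n_\ell^2/\alpha . \tag{S3}
$$

For $p>2$, Hölder's inequality gives $|u_\ell|\lesssim r^{-1/p}\|w\|_{L^p(-r,r)}$. Apply the one-dimensional Sobolev inequality on $(-r,r)$, or on $(-1,1)$ if $r<1$. This yields

$$
\|u_\ell(t)\|_\infty^2\lesssim\int(1+|\xi|)^{-2/p}\,W\,d\xi .
$$

Integrate over $0\le t\le T$, using the second bound of (S3) for $|\xi|\le\alpha T$ and the first for $|\xi|>\alpha T$:

$$
\int_0^T\|u_\ell\|_\infty^2\,dt\lesssim(\alpha T)^{1-2/p}\lambda^3n_\ell^2/\alpha .
$$

Choose $p$ so close to $2$ that $(\alpha T)^{1-2/p}\le\alpha^\epsilon$. Taking square roots and summing over $\ell$ gives the constant $C\alpha^{-1/2+2\epsilon}$.

For $D=3$, apply this at each $k_3$ and integrate over $|k_3|\le2\lambda$, which costs a further factor $\lambda^{1/2}$. In both dimensions (8) holds with $\beta=1/2$. ∎
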